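\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[textwidth=16cm,textheight=24cm,marginratio=1:1]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bez}{Bez}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Gr}{Gr}
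\DeclareMathOperator{\ML}{ML}

\begin{document}

\title[Likelihood degrees of stationary series]{Stationary Gaussian series: the maximum likelihood degrees of Toeplitz and autoregressive models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the maximum likelihood degree of the Gaussian model of $n\times n$ Toeplitz covariance matrices for every $n$. It is a Delannoy number for real matrices and a little Schr\"oder number for Hermitian ones. We also determine the degree of the exact likelihood equations of a stationary autoregression, for every order $p$ and every length $n$. It is half of a Pell--Lucas number precisely when $3n\geq 4p+3$. The proofs compactify each model by pencils of binary forms and remove the boundary by M\"obius inversion on the Hilbert scheme of points of a line.
\end{abstract}
\maketitle

\section{Introduction}

Let $\cT_n$ be the space of symmetric $n\times n$ Toeplitz matrices $\Sigma=(c_{|i-j|})$. Its positive definite points are the nonsingular covariance matrices of $n$ consecutive values of a stationary Gaussian series. Given a sample covariance matrix $S$, one estimates $\Sigma$ by maximising the log-likelihood
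\[
    \ell_S=\log\det K-\tr(SK),\qquad K=\Sigma^{-1}.
\]
For general $S$, the number of complex critical points of $\ell_S$ on a model does not depend on $S$. It is called the \emph{maximum likelihood degree}, or \emph{ML degree}, of the model.

In this paper we compute the ML degree of $\cT_n$. The question has three sources.
\begin{enumerate}
\item Estimating a Toeplitz covariance matrix is a classical problem of statistics and signal processing~\cite{And,BLW,MS}. It is solved by iterative methods, since $\ell_S$ is not concave in $\Sigma$. The ML degree measures the algebraic complexity of the problem.
\item Sturmfels, Timme and Zwiernik~\cite{STZ} studied ML degrees of linear spaces of covariance matrices, with Toeplitz matrices among their main examples. They computed these degrees for small $n$ by numerical methods. We know of no earlier formula for the ML degree of $\cT_n$.
\item When the linear conditions are general and are imposed on $K$, the ML degree is a characteristic number of complete quadrics~\cite{MMMSV}. The space $\cT_n$ is far from general: its singular members are governed by finite subschemes of a line. This makes it a natural test case for special models.
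\end{enumerate}

\subsection{Toeplitz models}\label{ssec:introToeplitz}

The \emph{Delannoy number} $D(a,b)=\sum_i\binom ai\binom bi2^i$ counts lattice paths from $(0,0)$ to $(a,b)$ with steps $(1,0)$, $(0,1)$, $(1,1)$.

\begin{theorem}[\S\ref{ssec:extraction}]\label{thm:toeplitz}
The ML degree of $\cT_n$ is
\[
    D\left(\left\lfloor \frac n2\right\rfloor,\left\lfloor \frac{n-1}2\right\rfloor\right).
\]
\end{theorem}

For a circularly symmetric complex Gaussian series, the covariance is a Hermitian Toeplitz matrix. The complexification of this model is the space of all Toeplitz matrices, with $S$ a general matrix. Let
\[
    \sigma(w)=\frac{1-w-\sqrt{1-6w+w^2}}{2w}=1+2w+6w^2+22w^3+90w^4+\cdots
\]
be the generating function of the large Schr\"oder numbers. The coefficients of $(1+\sigma)/2$ are the \emph{little Schr\"oder numbers}.

\begin{theorem}[\S\ref{ssec:hermitian}]\label{thm:hermitian}
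The ML degree of the model of Hermitian $n\times n$ Toeplitz covariance matrices is the coefficient of $w^{n-1}$ in $(1+\sigma(w))/2$. The same holds for $n\times n$ Hankel covariance matrices.
\end{theorem}

The first values are as follows.
\[
\begin{array}{l*{8}{r}}
\toprule
n & 2&3&4&5&6&7&8&9\\
\midrule
\text{real Toeplitz} & 1&3&5&13&25&63&129&321\\
\text{Hermitian Toeplitz} & 1&3&11&45&197&903&4279&20793\\
\bottomrule
\end{array}
\]

\subsection{Autoregressive models}\label{ssec:introAR}

For $0\leq p\leq n-1$, the \emph{stationary autoregressive model} of order $p$ and length $n$ consists of the positive definite $\Sigma\in\cT_n$ such that $K_{ij}=0$ whenever $|i-j|>p$. Let $\ML(n,p)$ be its ML degree. Here the critical points are counted among the invertible matrices in the Zariski closure of the model; this set is smooth by Proposition~\ref{prop:model}. For $p=n-1$ we recover $\cT_n$, and Theorem~\ref{thm:toeplitz} is the case $e=1$ of the following result.

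\begin{theorem}[\S\ref{ssec:extraction}]\label{thm:AR}
Put $\sigma=\sigma(t^2)$. For every $e\geq1$ we have
\[
    \sum_{p\geq0}\ML(p+e,p)\,t^p=
    \frac{1+t-t^e(\sigma+1)\left(\frac{\sigma^2-1}{2}\right)^{e-1}}{1-2t-t^2}.
\]
In particular,
\begin{equation}\label{eq:pell}
    \ML(n,p)\leq\frac{(1+\sqrt2)^{p+1}+(1-\sqrt2)^{p+1}}2,
\end{equation}
with equality if and only if $3n\geq4p+3$.
\end{theorem}

For $p=1,2,3,4,5$ the right-hand side of~\eqref{eq:pell} is $3,7,17,41,99$. The first value is classical: the exact likelihood equations of order one reduce to a cubic~\cite{BM}.

In time series analysis one usually observes a single trajectory $x$, so that $S=xx^\top$ is not general. The count remains valid.

\begin{corollary}[\S\ref{ssec:single}]\label{cor:single}
Let $n\geq2p+1$ and let $x\in\CC^n$ be general. The number of critical points of $\ell_{xx^\top}$ on the autoregressive model of order $p$, counted with multiplicity, is the right-hand side of~\eqref{eq:pell}.
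\end{corollary}

We also record the dual ML degree of $\cT_n$, see Proposition~\ref{prop:dual}. We do not treat the moving average models, in which $\Sigma$ rather than $K$ is banded.

\subsection{The method and its sources}

The inverse of a Toeplitz matrix is, up to the order of columns, the Bezoutian of a pencil of binary forms~\cite{HR}. The splitting of this pencil into a palindromic and an antipalindromic member underlies the split Levinson algorithm~\cite{DG}. It compactifies $\cT_n$ to a product of two projective spaces, whose boundary consists of pencils with base points.

The expression of ML degrees through logarithmic Chern classes is due to Catanese, Ho\c{s}ten, Khetan and Sturmfels~\cite{CHKS} and to Huh~\cite{Huh}; see~\cite{DGS} for Gaussian models. The boundary above is very singular, and we never resolve it explicitly. Instead we use inclusion--exclusion over base points, in the manner of~\cite{VW}, together with a generating function for Chern classes of symmetric powers, in the manner of~\cite{Ohm}.

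\section{Preliminaries}

We work over $\CC$ and write $\tau(t)=t/(1-t)$.

\subsection{Chern--Schwartz--MacPherson classes}\label{ssec:CSM}

Let $c_*$ be MacPherson's transformation from constructible functions to homology. For a constructible subset $U$ we write $c_*(U)=c_*(\one_U)$. We use three properties.
\begin{enumerate}
\item The map $c_*$ is additive and commutes with proper pushforward~\cite{Mac}.
\item It commutes with exterior products~\cite{Kwi}.
\item If $Y$ is smooth projective and $\Delta\subseteq Y$ is a simple normal crossings divisor, then
$c_*(Y\setmin\Delta)=c(T_Y(-\log\Delta))\cap[Y]$, see~\cite{Alu}.
\end{enumerate}
The logarithmic tangent bundle of a smooth toric variety is trivial. Hence (1) and (3) show that $c_*$ of a torus orbit is the class of its closure. For example, in $\PP^i$ we have
\begin{equation}\label{eq:affine}
    c_*(\Aff^i)=\sum_l\binom il[\PP^l].
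\end{equation}

For a projective variety with a chosen divisor class $H$ and a constructible function $f$ on it, put
\[
    \br f=\int \exp(sH)\cap c_*(f)\in\QQ[s].
\]
By~\eqref{eq:affine}, the polynomials $L_i=\br{\Aff^i}$ for the hyperplane class satisfy
\begin{equation}\label{eq:laguerre}
    \sum_{i\geq0}L_it^i=\frac{\exp(s\tau(t))}{1-t}.
\end{equation}
Let $\cE\colon\QQ[s]\to\QQ$ be the linear map with $\cE(s^k)=(-1)^kk!$. We apply it to power series coefficientwise. For a series $\varphi$ which does not involve $s$ and has no constant term, we have
\begin{equation}\label{eq:E}
    \cE\br f=\int\frac{c_*(f)}{1+H},\qquad
    \cE(\exp(s\varphi))=\frac1{1+\varphi}.
\end{equation}

For $C\subseteq\PP^1$, let $\Conf_j(C)\subseteq\Hilb_j(\PP^1)=\PP^j$ be the set of reduced subschemes of degree $j$ contained in $C$.

\begin{lemma}\label{lem:mobius}
Let $C\subseteq\PP^1$ be a nonempty open subset of Euler characteristic $\chi$. With respect to twice the hyperplane class of $\PP^j$, we have
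\[
    \sum_{j\geq0}(-w)^j\br{\Conf_j(C)}=(1-w)^{\chi}\exp(-2s\tau(w)).
\]
\end{lemma}
\begin{proof}
Pushforward along the addition of divisors $\PP^i\times\PP^j\to\PP^{i+j}$ makes the constructible functions on $\bigsqcup_j\PP^j$ into a ring. The hyperplane class pulls back to the sum of the hyperplane classes, so $\br{-}$ is a ring homomorphism. By inclusion--exclusion over the support of a divisor, $\sum_j(-w)^j\one_{\Conf_j(C)}$ is the inverse of $Z_C=\sum_jw^j\one_{\Hilb_j(C)}$.

For $C=\Aff^1$, formula~\eqref{eq:laguerre} gives $\br{Z_C}=\exp(2s\tau(w))/(1-w)$. Adding one point to $C$ divides $\br{Z_C}$ by $1-w$. The claim follows.
\end{proof}

\subsection{Counting critical points}\label{ssec:counting}

The following lemma is a version of the results of~\cite{CHKS,Huh,DGS}. We include the proof, since the exponents in our likelihood function are not general and since we reuse the argument in~\S\ref{ssec:single}.

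\begin{lemma}\label{lem:count}
Let $U$ be a smooth irreducible closed subvariety of $\PP(\Sym^2\CC^n)\setminus\{\det=0\}$, of dimension $p$. Let $H$ be the hyperplane class. For general $S$, the function $\ell_S$ has exactly $(-1)^p\cE\br U$ critical points on the punctured cone over $U$, and they are all nondegenerate.
\end{lemma}
\begin{proof}
The pairs $(K,S)$ such that $K$ is critical for $\ell_S$ form an affine bundle over the cone. Its total space is smooth and has the same dimension as the space of all $S$. By generic smoothness, the critical scheme is finite and reduced for general $S$.

Differentiating along the ray through $K$, we see that $\tr(SK)=n$ at a critical point. Write $K=\lambda K_0$ with $\tr(SK_0)=1$. Then $\ell_S=n\log\lambda-\lambda+\log\det K_0$. Hence the critical scheme is isomorphic to the zero scheme of
\[
    \omega=d\log\frac{\det K}{\tr(SK)^n}
\]
on the affine variety $U\setminus\{\tr(SK)=0\}$.

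Let $Y$ be a projective resolution of the closure of $U$, which is an isomorphism over $U$ and for which $\Delta=Y\setminus U$ is a simple normal crossings divisor. Let $H_S\subseteq Y$ be the divisor of $\tr(SK)$. By Bertini's theorem, a general $S$ satisfies the following condition:
\begin{equation}\label{eq:transverse}
    H_S\text{ is smooth and transverse to all strata of }\Delta.
\end{equation}
The divisor of $\det K$ is effective with support $\Delta$. Thus $\omega$ has a positive residue along every component of $\Delta$, and residue $-n$ along $H_S$. As a section of $\Omega^1_Y(\log(\Delta+H_S))$, it therefore has no zeros on $\Delta\cup H_S$. Its zero scheme is projective and affine, hence finite, and its length is
\[
    \int_Yc_p\bigl(\Omega_Y^1(\log(\Delta+H_S))\bigr)
    =(-1)^p\int_Y\frac{c(T_Y(-\log\Delta))}{1+H}=(-1)^p\cE\br U.\qedhere
\]
\end{proof}

\subsection{Bezoutians}\label{ssec:bezout}

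Let $W_n$ be the space of polynomials in $z$ of degree at most $n$. We regard them as binary forms of degree $n$, so they may vanish at $\infty$. For $F,G\in W_n$, the \emph{Bezoutian} is the symmetric $n\times n$ matrix given by
\[
    \sum_{i,j=0}^{n-1}\Bez(F,G)_{ij}z^iy^j=\frac{F(z)G(y)-G(z)F(y)}{z-y}.
\]
It defines a linear isomorphism $\Lambda^2W_n\to\Sym^2\CC^n$. We recall two classical facts, see~\cite{HR}.
\begin{enumerate}
\item For independent $F,G$, the corank of $\Bez(F,G)$ is the degree of the scheme of common zeros of $F$ and $G$ in $\PP^1$.
\item An invertible matrix is a Bezoutian if and only if its inverse is a Hankel matrix.
\end{enumerate}

\section{The models as spaces of pencils}

\subsection{Palindromic pairs}

For $F\in W_n$ put $F^*(z)=z^nF(1/z)$, and let $W_n^\pm$ be the eigenspaces of this involution. Throughout we write
\[
    \alpha=\dim\PP W_n^+=\left\lfloor \frac n2\right\rfloor,\qquad
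    \beta=\dim\PP W_n^-=\left\lfloor \frac{n-1}2\right\rfloor,\qquad e=n-p\geq1.
\]
Let $J$ be the permutation matrix that reverses the order of the coordinates. For $P\in W_n^+$ and $Q\in W_n^-$, put $K(P,Q)=\Bez(P,Q)J$. Explicitly,
\begin{equation}\label{eq:K}
    \sum_{i,j}K(P,Q)_{ij}z^iy^j=\frac{P(z)Q(y)+Q(z)P(y)}{1-zy}.
\end{equation}
This matrix is symmetric, and $K(-,-)$ gives a Segre embedding of $\PP W_n^+\times\PP W_n^-$. The hyperplane class $H$ restricts to the sum of the hyperplane classes of the factors.

Define
\[
    V_{n,p}=\left\{([P],[Q])\ \middle|\ (P(0),Q(0))\neq(0,0),\quad P(0)Q\equiv Q(0)P \bmod z^e\right\},
\]
and let $U_{n,p}\subseteq V_{n,p}$ be the open subset where $P$ and $Q$ have no common zero in $\PP^1$.

The definition makes sense also for $p<0$, and then $V_{n,p}$ is empty. Indeed, for $e>n$ the congruence is an equality between elements of $W_n^-$ and $W_n^+$, which forces $P(0)=Q(0)=0$.

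\begin{proposition}\label{prop:model}
Let $0\leq p\leq n-1$. The variety $V_{n,p}$ is smooth and irreducible of dimension $p$. It is a disjoint union
\begin{equation}\label{eq:strata}
    V_{n,p}=\Aff^p\ \sqcup\ (\Aff^\alpha\times\PP^{\beta-e})\ \sqcup\ (\PP^{\alpha-e}\times\Aff^\beta),
\end{equation}
where projective spaces of negative dimension are empty. The punctured cone over $U_{n,p}$ is the set of invertible matrices $K$ in the Zariski closure of the autoregressive model.
\end{proposition}
\begin{proof}
Where $P(0)Q(0)\neq0$, normalise $P(0)=Q(0)=1$ and put $a=(P+Q)/2$, so that
\begin{equation}\label{eq:a}
    P=a+a^*,\qquad Q=a-a^*.
\end{equation}
The congruence says that $z^e$ divides $a^*$, that is, $\deg a\leq p$. This locus is thus the affine space of polynomials $a=1+a_1z+\cdots+a_pz^p$.

The basis $z^i-z^{n-i}$, $0\leq i\leq\beta$, of $W_n^-$ has vanishing orders $0,\ldots,\beta$ at the origin. At a point with $Q(0)=0$ we have $P(0)\neq0$ and $z^e\mid Q$. These points form $\Aff^\alpha\times\PP^{\beta-e}$. If there are any, then $W_n^-\to\CC[z]/(z^e)$ is onto. In that case the open subset $\{P(0)\neq0\}$ of $V_{n,p}$ is a $\PP^{\beta-e+1}$-bundle over $\Aff^\alpha$, and $Q(0)=0$ cuts out a hyperplane in each fibre. The points with $P(0)=0$ are treated in the same way. This proves the first two claims.

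We next identify the inverses of the invertible matrices in $\cT_n$. If $K(P,Q)$ is invertible, then its inverse $J\Bez(P,Q)^{-1}$ is symmetric and Toeplitz. Conversely, let $\Sigma\in\cT_n$ be invertible. The matrix $J\Sigma$ is Hankel, so $\Sigma^{-1}J=\Bez(F,G)$ for some $F,G$. It commutes with $J$, while $J\Bez(F,G)J=-\Bez(F^*,G^*)$. Hence $F^*\wedge G^*=-F\wedge G$. The involution thus preserves the span of $F,G$ and has both eigenvalues on it, so $\Sigma^{-1}=K(P,Q)$ for some $P,Q$.

By~\eqref{eq:K}, the first row of $K(P,Q)$ lists the coefficients of $P(0)Q+Q(0)P$. If $K(P,Q)$ is positive definite, then $P(0)Q(0)\neq0$, so this row is proportional to $a$. Therefore every point of the model lies over $\Aff^p$. Conversely, for $a\in\Aff^p$ the right-hand side of~\eqref{eq:K} equals
\[
    2\,\frac{a(z)a(y)-a^*(z)a^*(y)}{1-zy},
\]
so $K_{ij}=0$ for $|i-j|>p$. For real $a$ near $1$, the matrix $K$ is near $2I$ and hence positive definite. Thus the model is dense in the cone over $\Aff^p$.

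Finally, $K(P,Q)$ is invertible exactly when $P,Q$ have no common zero. Hence $U_{n,p}$ is closed in the locus of invertible matrices. It is irreducible, so the last claim follows.
\end{proof}

\subsection{The Chern class of $V_{n,p}$}

Let $f(i,j)$ be an array indexed by pairs of integers, which vanishes if $i<0$ or $j<0$. Put
\begin{equation}\label{eq:theta}
\Theta_{n,p}(f)=\sum_{\substack{i+j=p\\ i\leq\alpha,\ j\leq\beta}}f(i,j)
-\sum_{\substack{i+j=p-1\\ i<\alpha,\ j<\beta}}f(i,j)
+\sum_{j<p-\alpha}f(\alpha,j)+\sum_{i<p-\beta}f(i,\beta).
\end{equation}

\begin{lemma}\label{lem:V}
We have $\br{V_{n,p}}=\Theta_{n,p}(L_iL_j)$.
\end{lemma}
\begin{proof}
Write $x^iy^j$ for the class of $\PP^i\times\PP^j$ in $\PP^\alpha\times\PP^\beta$, and put $X=1+x$, $Y=1+y$. Then $c_*(\Aff^i\times\Aff^j)=X^iY^j$, and it suffices to show that $c_*(V_{n,p})=\Theta_{n,p}(X^iY^j)$. Since $\beta-e=p-\alpha-1$ and $\alpha-e=p-\beta-1$, the last two pieces of~\eqref{eq:strata} give the last two sums in~\eqref{eq:theta}.

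Consider the piece $\Aff^p$. The affine linear maps $a\mapsto P$ and $a\mapsto Q$ of~\eqref{eq:a} have ranks $\alpha'=\min(p,\alpha)$ and $\beta'=\min(p,\beta)$, and together they are injective. Put $m=\alpha'+\beta'-p$. In suitable affine coordinates, we have
\[
    \Aff^p=\Aff^{p-\beta'}\times\Aff^{p-\alpha'}\times\Aff^m,
\]
and the embedding is $(u,v,q)\mapsto([1:u:q],[1:v:q])$, followed by linear inclusions of both factors.

Decompose $\Aff^p$ into torus orbits. Take an orbit on which $u$, $v$, $q$ have $i$, $j$, $l$ nonzero coordinates, respectively. Its closure is cut out in $\PP^{i+l}\times\PP^{j+l}$ by the maximal minors of a generic $2\times(l+1)$ matrix. Its class is therefore $x^iy^jh_l(x,y)$, where $h_l(x,y)=(x^{l+1}-y^{l+1})/(x-y)$. Moreover,
\[
    \sum_l\binom mlh_l(x,y)=\frac{xX^m-yY^m}{X-Y}=h_m(X,Y)-h_{m-1}(X,Y).
\]
Summing over all orbits, we get
\[
    c_*(\Aff^p)=X^{p-\beta'}Y^{p-\alpha'}\bigl(h_m(X,Y)-h_{m-1}(X,Y)\bigr).
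\]
This gives the first two sums in~\eqref{eq:theta}.
\end{proof}

\subsection{Removing the base points}

\begin{proposition}\label{prop:sieve}
For every $e\geq1$ we have
\[
    \sum_{p\geq0}\br{U_{p+e,p}}t^p=\frac{1-t}{1+t}\,\exp\bigl(-2s\tau(t^2)\bigr)\sum_{p\geq0}\br{V_{p+e,p}}t^p.
\]
\end{proposition}
\begin{proof}
The quotient of $\PP^1$ by $z\mapsto1/z$ is a projective line with coordinates $[1+z^2:z]$. Pulling back divisors identifies its Hilbert scheme of $j$ points with $\PP W_{2j}^+$. Let $C$ be the complement in this line of the three orbits $\{1\}$, $\{-1\}$, $\{0,\infty\}$. Its Euler characteristic is $-1$.

For a point of $V_{n,p}$, the common zeros of $P$ and $Q$ form a union of orbits other than $\{0,\infty\}$. A finite set of such orbits is given by a subset $I\subseteq\{1,-1\}$ and a point $[E_0]\in\Conf_j(C)$. Its equation is
\[
    E=E_0\prod_{c\in I}(1-cz),
\]
of degree $d=2j+|I|$. We have $E(0)\neq0$. Also, $E\in W_d^-$ if $1\in I$, and $E\in W_d^+$ otherwise.

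The conditions defining $V_{n,p}$ are symmetric in $P,Q$ and are unaffected by multiplying both polynomials by $E$. Hence the points of $V_{n,p}$ divisible by $E$ are in bijection with $V_{n-d,p-d}$. The bijection is division by $E$, followed by exchanging the two polynomials if $1\in I$. Let
\[
    \mu_{I,j}\colon\PP W_{2j}^+\times\bigl(\PP W_{n-d}^+\times\PP W_{n-d}^-\bigr)\to\PP W_n^+\times\PP W_n^-
\]
be the corresponding multiplication map. It is finite. Inclusion--exclusion over the sets of common orbits gives
\[
    \one_{U_{n,p}}=\sum_{I,\,j:\ d\leq p}(-1)^{|I|+j}(\mu_{I,j})_*\one_{\Conf_j(C)\times V_{n-d,p-d}}.
\]
Both polynomials are linear in $E_0$, so $\mu_{I,j}^*H=2h+H$, where $h$ is the hyperplane class of $\PP W_{2j}^+$. Apply $\br{-}$ and sum over $p$. The sum over $I$ contributes the factor $(1-t)^2$. By Lemma~\ref{lem:mobius}, the sum over $j$ contributes $(1-t^2)^{-1}\exp(-2s\tau(t^2))$.
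\end{proof}

\section{The likelihood degrees}

\subsection{An auxiliary series}\label{ssec:kernel}

All our counts come from one rational function in two variables $t_1,t_2$. Put
\[
    w=t_1t_2,\qquad \Pi=(1-t_1)(1-t_2),\qquad \varphi=\tau(t_1)+\tau(t_2)-2\tau(w),
\]
and
\[
    N=(1-w)^2-2w\Pi=1-4w-w^2+2w(t_1+t_2).
\]
Then $1+\varphi=N/((1-w)\Pi)$. By~\eqref{eq:E}, we have
\begin{equation}\label{eq:F}
    F:=\cE\left(\frac{\exp(s\varphi)}{\Pi}\right)=\frac{1-w}{N}.
\end{equation}
Let $\kappa(i,j)$ be the coefficient of $t_1^it_2^j$ in $F$.

To expand $F$, put $\sigma=\sigma(w)$, $R=\sqrt{1-6w+w^2}$ and $r=(1-\sigma^2)/2$. The relations $w\sigma^2-(1-w)\sigma+1=0$ and $R=1-w-2w\sigma$ yield
\begin{equation}\label{eq:param}
\begin{gathered}
    w=\frac{\sigma-1}{\sigma(\sigma+1)},\qquad
    1-w=\frac{\sigma^2+1}{\sigma(\sigma+1)},\qquad
    R=\frac{1+2\sigma-\sigma^2}{\sigma(\sigma+1)},\\
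    1-rw=\frac{\sigma^2+1}{2\sigma},\qquad
    1-r^2w=\frac{(\sigma^2+1)(1+2\sigma-\sigma^2)}{4\sigma}.
\end{gathered}
\end{equation}
Substituting these expressions, we obtain
\begin{equation}\label{eq:factor}
    N=-\frac{2w}{r}(1-rt_1)(1-rt_2),\qquad -\frac{2w}r(1-r^2w)=(1-w)R.
\end{equation}
Consequently,
\begin{equation}\label{eq:expand}
    F=\frac{1-r^2w}{R(1-rt_1)(1-rt_2)}=\frac1R\Bigl(1+\sum_{d\geq1}r^d(t_1^d+t_2^d)\Bigr).
\end{equation}
In other words, for $d\geq0$ both $\kappa(j+d,j)$ and $\kappa(j,j+d)$ equal $[w^j](r^d/R)$, where $[w^j]$ denotes the coefficient of $w^j$.

\subsection{The real models}\label{ssec:extraction}

\begin{proof}[Proof of Theorem~\ref{thm:AR}]
Fix $e$. By Proposition~\ref{prop:model} and Lemma~\ref{lem:count}, we have $(-1)^p\ML(n,p)=\cE\br{U_{n,p}}$.

Replacing $(n,p)$ by $(n-2j,p-2j)$ translates all index sets in~\eqref{eq:theta} by $(-j,-j)$. If $p-2j<0$, no nonnegative indices remain, since all indices in~\eqref{eq:theta} have sum at most $p$. Therefore the factor $\exp(-2s\tau(t^2))$ in Proposition~\ref{prop:sieve} has the same effect as multiplying $\sum L_iL_jt_1^it_2^j$ by $\exp(-2s\tau(t_1t_2))$ before applying $\Theta$. Combining Proposition~\ref{prop:sieve}, Lemma~\ref{lem:V}, \eqref{eq:laguerre} and~\eqref{eq:F}, we get
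\begin{equation}\label{eq:reduction}
    \sum_p\ML(p+e,p)(-t)^p=\frac{1-t}{1+t}\sum_p\Theta_{p+e,p}(\kappa)t^p.
\end{equation}

We first drop the restrictions on $i,j$ in the first two sums of~\eqref{eq:theta}. In either sum at most one restriction can fail, because $\alpha+\beta\geq p$. Since $\kappa$ is symmetric, we obtain
\[
    \Theta_{n,p}(\kappa)=\sum_{i+j=p}\kappa(i,j)-\sum_{i+j=p-1}\kappa(i,j)+\Gamma_p(\alpha)+\Gamma_p(\beta).
\]
Here, for $\gamma\in\{\alpha,\beta\}$ and $k=p-\gamma-1$, we put
\[
    \Gamma_p(\gamma)=\sum_{l\geq0}\bigl(\kappa(\gamma,k-l)+\kappa(\gamma+l,k-l)-\kappa(\gamma+l+1,k-l)\bigr).
\]
We have $N(t,t)=(1-t)^2(1+2t-t^2)$. Hence the two unrestricted sums contribute to~\eqref{eq:reduction} the series
\begin{equation}\label{eq:main}
    \frac{(1-t)^2}{1+t}F(t,t)=\frac{1-t}{1+2t-t^2}.
\end{equation}

We now sum the terms $\Gamma_p$. Put $d=\gamma-k$, so that $p=2k+d+1$. For odd $n$ we have $d=e$ for both choices of $\gamma$. For even $n$ the two values of $d$ are $e+1$ and $e-1$. In all cases $d\geq0$, so~\eqref{eq:expand} and~\eqref{eq:param} give
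\[
    \Gamma_p(\gamma)=[w^k]\,\frac{r^d}R\left(\frac1{1-rw}+\frac{1-r}{1-r^2w}\right)
    =[w^k]\,\frac{4r^d}{(\sigma^2+1)R^2}.
\]
Set $w=t^2$ and $\rho=tr$. Summing over $p$ of both parities, we find
\[
    \sum_p\bigl(\Gamma_p(\alpha)+\Gamma_p(\beta)\bigr)t^p
    =\frac{4t(\rho^{e-1}+2\rho^e+\rho^{e+1})}{(\sigma^2+1)R^2}
    =\frac{4t\rho^{e-1}(1+\rho)^2}{(\sigma^2+1)R^2}.
\]
Evaluating~\eqref{eq:factor} at $t_1=t_2=-t$ shows that
\[
    (1+\rho)^2=-\frac r{2w}(1+t)^2(1-2t-t^2).
\]
Furthermore, $R^2=(1-2t-t^2)(1+2t-t^2)$ and $(1-w)/w=(\sigma^2+1)/(\sigma-1)$. Hence the terms $\Gamma_p$ contribute to~\eqref{eq:reduction} the series
\begin{equation}\label{eq:correction}
    \frac{t(\sigma+1)\rho^{e-1}}{1+2t-t^2}.
\end{equation}
Adding~\eqref{eq:main} and~\eqref{eq:correction} and replacing $t$ by $-t$, we obtain the claimed formula.

The right-hand side of~\eqref{eq:pell} is the coefficient of $t^p$ in $(1+t)/(1-2t-t^2)$. The series $t^e(\sigma+1)((\sigma^2-1)/2)^{e-1}$ has nonnegative coefficients and begins with $2^et^{3e-2}$, while all coefficients of $1/(1-2t-t^2)$ are positive. Thus~\eqref{eq:pell} holds, with equality exactly for $p\leq3e-3$, that is, for $3n\geq4p+3$.
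\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toeplitz}]
The generating function of the central Delannoy numbers is $\sum_kD(k,k)w^k=1/R$. The recursion $D(k+1,k+1)=2D(k+1,k)+D(k,k)$ then gives $\sum_kD(k+1,k)w^k=\sigma/R$. By Theorem~\ref{thm:AR} with $e=1$, it remains to check that
\[
    \frac{1-t\sigma}{1-2t-t^2}=\frac{1+t\sigma}R\qquad\text{for }w=t^2.
\]
Clear the denominators. The even part of the resulting equation is $R=1-w-2w\sigma$, and the odd part is $\sigma R=2-(1-w)\sigma$. Both follow from~\eqref{eq:param}.
\end{proof}

By the logarithmic Gauss--Bonnet formula, the number in Lemma~\ref{lem:count} is also $(-1)^p\chi(U\setminus H_S)$. In small cases this allows a direct check.

\begin{example}
The surface $U_{3,2}$ is $\PP^1\times\PP^1$ with the diagonal and one line of each ruling removed. These three curves meet pairwise at three distinct points, so $\chi(U_{3,2})=1$. The curve $H_S$ is rational and meets them in four points in total. The ML degree of $\cT_3$ is thus $1-(2-4)=3=D(1,1)$.
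\end{example}

\begin{example}
For $n\geq5$, the surface $U_{n,2}$ is the complement in $\PP^2$ of the lines $a_0=0$, $a_0=a_2$ and $a_0+a_2=\pm a_1$. They are in general position, so $\chi(U_{n,2})=1$. The conic $H_S$ meets them in eight points, and $\ML(n,2)=1-(2-8)=7$.
\end{example}

\subsection{A single trajectory}\label{ssec:single}

\begin{proof}[Proof of Corollary~\ref{cor:single}]
For a nonzero polynomial $a$ of degree at most $p$, put $K(a)=K(a+a^*,a-a^*)$. Suppose that $a$ vanishes to order exactly $i$ at the origin. The scheme of common zeros of $a$ and $a^*$ has degree at most $i$ at $0$, at most $i$ at $\infty$, and at most $p-i$ elsewhere. Hence $K(a)$ has rank at least $n-p-i$, which exceeds $p-i$.

In particular, $K(a)\neq0$, so the closure of $U_{n,p}$ is the image of a morphism from $\PP^p$. The points $[a]$ with a given $i$ form a family of dimension $p-i$, so the kernels of the corresponding matrices sweep out a set of dimension less than $n$. Thus there is a dense open subset $\Omega\subseteq\CC^n$ such that $Kx\neq0$ for all $x\in\Omega$ and all $[K]$ in the closure of $U_{n,p}$.

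Take $Y$ and $\Delta$ as in the proof of Lemma~\ref{lem:count}, and let $Z$ be $Y$ or a stratum of $\Delta$. The hypersurface $\{x^\top Kx=0\}$ in $Z\times\Omega$ is smooth, since the derivative of its equation with respect to $x$ is $2Kx$. By generic smoothness, condition~\eqref{eq:transverse} holds for $S=xx^\top$ with $x$ general. The computation of the length of the critical scheme in Lemma~\ref{lem:count} uses only this condition. The length is therefore $\ML(n,p)$. Since $n\geq2p+1$ implies $3n\geq4p+3$, Theorem~\ref{thm:AR} completes the proof.
\end{proof}

\subsection{The Hermitian model}\label{ssec:hermitian}

\begin{proof}[Proof of Theorem~\ref{thm:hermitian}]
Multiplication by $J$ identifies Toeplitz matrices with Hankel matrices. It changes determinants by a constant sign and takes a general linear form in $K$ to a general linear form. So it is enough to treat Hankel matrices.

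By~\S\ref{ssec:bezout}, their inverses form the punctured cone over the open subset $U_n\subseteq\Gr(2,W_n)$ of pencils without base points, in the Pl\"ucker embedding. This variety has even dimension. By Lemma~\ref{lem:count}, the ML degree is $m_n=\cE\br{U_n}$.

Under the multiplication map $\PP W_j\times\Gr(2,W_{n-j})\to\Gr(2,W_n)$, the class $H$ pulls back to $2h+H$. Inclusion--exclusion over base points, as in Proposition~\ref{prop:sieve} but with $C=\PP^1$, gives
\begin{equation}\label{eq:sieveGr}
    \sum_{n\geq1}\br{U_n}w^n=(1-w)^2\exp(-2s\tau(w))\sum_{n\geq1}\br{\Gr(2,W_n)}w^n.
\end{equation}

Let $\xi_1,\xi_2$ be the Chern roots of the dual tautological bundle, and put $\delta=\xi_1-\xi_2$. The Chern class of the Grassmannian is $(1+\xi_1)^{n+1}(1+\xi_2)^{n+1}/(1-\delta^2)$. For a symmetric polynomial $g$, we use the standard formula
\[
    \int_{\Gr(2,n+1)}g(\xi_1,\xi_2)=-\frac12\int_{\PP^n\times\PP^n}\delta^2g(\xi_1,\xi_2),
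\]
where on the right $\xi_1,\xi_2$ are the hyperplane classes. An odd power of $\delta$ times a symmetric class has integral zero. Hence
\[
    \br{\Gr(2,W_n)}=\frac12\int\left(1-\frac1{1-\delta}\right)\exp\bigl(s(\xi_1+\xi_2)\bigr)\cap c_*(\PP^n\times\PP^n),
\]
and the right-hand side vanishes for $n=0$. By~\eqref{eq:laguerre},
\[
    \sum_{i,j}t_1^it_2^j\int\exp(s_1\xi_1+s_2\xi_2)\cap c_*(\PP^i\times\PP^j)
    =\frac{\exp(s_1\tau(t_1)+s_2\tau(t_2))}{\Pi^2}.
\]
Applying $\partial_{s_1}-\partial_{s_2}$, we see that inserting $\delta$ in the integrals multiplies this series by $\tau(t_1)-\tau(t_2)$. By~\eqref{eq:sieveGr} and~\eqref{eq:F}, the number $m_n$ is therefore the coefficient of $t_1^nt_2^n$ in
\[
    G=F\cdot\frac{(1-w)^2}{\Pi}\cdot B,\qquad\text{where}\quad
    B=\frac12\left(1-\frac1{1-\tau(t_1)+\tau(t_2)}\right)=\frac{t_2-t_1}{2(1+w-2t_1)}.
\]

Fix a small $w\neq0$ and substitute $t_2=w/t_1$. Then $\sum_nm_nw^n$ is the constant term of the Laurent expansion of $G$ on the circle $|t_1|=|w|^{1/2}$. The function $G$ vanishes at infinity. Outside the circle it has only the simple poles $1$, $(1+w)/2$ and $1/r$. The constant term is the sum, over these poles $c$, of the limits of $(1-t_1/c)G$ as $t_1\to c$.
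\begin{enumerate}
\item At $c=1$ we have $F=1/(1-w)$, $1-t_2=1-w$ and $B=1/2$. The limit is $1/2$.
\item At $c=(1+w)/2$ we have
\[
    F=\frac{1+w}{1-w},\qquad \frac{(1-w)^2}{\Pi}=2(1+w),\qquad
    \left(1-\frac{t_1}c\right)B\to-\frac{(1-w)^2}{4(1+w)^2}.
\]
The limit is $(w-1)/2$.
\item At $c=1/r$ we have $(1-rt_1)F\to1/R$ by~\eqref{eq:expand}, and $(1-w)^2/\Pi=2w$ because $N=0$. By~\eqref{eq:param}, we have $\tau(t_1)=-2/(\sigma^2+1)$ and $\tau(t_2)=-(\sigma-1)^2/(\sigma^2+1)$, so that $B=\sigma R/4$. The limit is $w\sigma/2$.
\end{enumerate}
The sum of the three limits is $w(1+\sigma)/2$, as claimed.
\end{proof}

\subsection{The dual likelihood}\label{ssec:dual}

The \emph{dual ML degree} of $\cT_n$ is the number of invertible $\Sigma\in\cT_n$ such that $\Sigma^{-1}-S^{-1}$ is orthogonal to $\cT_n$ under the trace pairing, for general $S$, see~\cite{STZ}. This count is easier, because it needs no correction from the boundary.

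\begin{proposition}\label{prop:dual}
The dual ML degree of $\cT_n$ is $\binom{n-1}{\lfloor n/2\rfloor}$.
\end{proposition}
\begin{proof}
The equations prescribe the sums of $K=\Sigma^{-1}$ along its diagonals. For $K=K(P,Q)$ these are the sums of $\Bez(P,Q)$ along its antidiagonals, that is, the coefficients of the Wronskian $P'Q-PQ'$. The Wronskian is nonzero whenever $P$ and $Q$ are nonzero. Hence it defines a linear projection
\[
    \PP^\alpha\times\PP^\beta\to\PP\cT_n^\vee=\PP^{\alpha+\beta}
\]
of the Segre variety from a centre disjoint from it. This projection is finite of degree $\binom{\alpha+\beta}\alpha$. Its general fibre is reduced and avoids the divisor $\{\det K=0\}$, and each point of the fibre gives exactly one solution.
\end{proof}

\end{document}
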